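\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Vbar}{\overline{V}}
\newcommand{\Sh}{\mathbf{S}}
\newcommand{\Uh}{\widehat{U}}
\newcommand{\Ch}{\widehat{C}}
\newcommand{\tp}{\mathrm{top}}
\DeclareMathOperator{\Log}{Log}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\title{Solving systems of exponential equations at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
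Aslanyan, Kirby and Mantova proved that if $A$ is an abelian variety of dimension $n$, then every subvariety of $\C^n\times A$ that dominates $\C^n$ meets the graph of the exponential map. We give a half-page proof, which uses no estimates and no branches of algebraic functions. It rests on the fact that translations act holomorphically on projective space and fix every point at infinity.

In suitable coordinates, the same fact yields their parametrisation of the large solutions from one application of the inverse function theorem. This argument also covers algebraic tori, and indeed all semiabelian varieties, split or not.
\end{abstract}

\noindent{\small\textbf{\textit{Keywords.}} Exponential Algebraic Closedness, abelian variety, open mapping theorem.}

\noindent{\small\textbf{\textit{2020 MSC.}} Primary: 14K20; Secondary: 03C60, 32H02.}

\tableofcontents

\section{Introduction}

Which systems of polynomial equations in $z_1,\dots,z_n,e^{z_1},\dots,e^{z_n}$ can be solved over $\C$? Zilber \cite{Zil} predicted that the only obstacles come from the addition law, which excludes systems such as $z_2=z_1$, $e^{z_2}=2e^{z_1}$, and from Schanuel's conjecture.

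The question makes sense for any complex semiabelian variety $G$, that is, any extension of an abelian variety by a torus. Let $n=\dim G\geq1$, let $\exp:\C^n\to G$ be the exponential map, and let $\Lambda$ be its kernel, the lattice of periods. An \emph{exponential point} of $V\subseteq\C^n\times G$ is a point $(z,\exp z)\in V$. Subvarieties will always be closed and irreducible.

\begin{conjecture}[Exponential Algebraic Closedness]
Every free and rotund subvariety of $\C^n\times G$ has an exponential point.
\end{conjecture}

Freeness and rotundity, defined in \cite{BK}, remove the two obstacles and play no part below. For known cases of the conjecture see \cite{AG,Gal,MM}. Our subject is the following theorem of Aslanyan, Kirby and Mantova.

\begin{theorem}[{\cite[Theorem 1.4]{AKM}}]\label{thm:abelian}
Suppose that $A$ is an $n$-dimensional complex abelian variety and that the subvariety $V\subseteq\C^n\times A$ projects dominantly to $\C^n$. Then $V$ has exponential points, and they are Zariski dense in $V$.
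\end{theorem}

They deduce it from a finer result \cite[Theorem 4.1]{AKM}: when $\dim V=n$, the large exponential points are parametrised by the values of a multivalued analytic map on $\Lambda$. We give short proofs of both statements; the second is Theorem~\ref{thm:param} below. The parametrisation extends to all semiabelian varieties (Theorem~\ref{thm:param-semi}), with the following consequence.

\begin{theorem}\label{thm:semi}
Theorem~\ref{thm:abelian} holds with any semiabelian variety $G$ in place of $A$.
\end{theorem}

For $G=\gm^n$ this is due to Brownawell and Masser \cite[Proposition 2]{BM}; see also \cite{DFT}. The case $G=A\times\gm^q$ is sketched in \cite[Section 6]{AKM}. The non-split case is left open there, and we know of no earlier proof of it.

Brownawell and Masser run Newton's method near large multiples of a period. Aslanyan, Kirby and Mantova write $V$ as the graph of an algebraic map $\alpha$ over sectors at infinity and invert $F(z)=z-\Log\alpha(z)$. To do so they extend $\alpha$ continuously to infinity, estimate the derivative of $F$, prove that $F$ is injective on smaller sectors, locate its image, and patch the inverses together.

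Our starting point is to substitute $z=x+u$, where $x$ is a period. The condition on $z$ becomes
\begin{equation}\label{eq:basic}
(x+u,\exp u)\in V.
\end{equation}
We then let $x$ range over the whole projective space $\P_n$, replacing $V$ by its closure. The condition remains analytic in $(x,u)$. When $x$ is at infinity we have $x+u=x$, so the unknown $u$ occurs only once, and we find it by taking a logarithm. By the open mapping theorem this solution persists for all nearby $x$, and some of those $x$ are periods. For the parametrisation, we choose coordinates in which $F$ is holomorphic at infinity and invert it there.

Several ingredients are borrowed. The use of multiples of one period comes from \cite{BM}. The closure of $V$ in $\P_n\times A$, the map $F$ and the form of the parametrisation come from \cite{AKM}, where it is also shown that $F$ extends \emph{continuously} by the identity at infinity. Open mapping arguments appear in Gallinaro's work on raising to powers (see \cite{Gal,AG}), and the related Rouch\'e theorem is used for the $j$-function in \cite{EH,Asl}. In one variable, expanding large roots by inversion at infinity is classical \cite[Chapter 2]{dB}. What we add is the treatment of \eqref{eq:basic} as a single analytic condition across the hyperplane at infinity.

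\paragraph{Overview of the paper}
Section~\ref{sec:example} illustrates the idea, and Section~\ref{sec:existence} contains the whole proof of Theorem~\ref{thm:abelian}. Section~\ref{sec:maps} describes the branches of $V$ at infinity. We use them to obtain the parametrisation for abelian varieties in Section~\ref{sec:abelian}, and for tori and other semiabelian varieties in Section~\ref{sec:semi}. Section~\ref{sec:final} notes the limits of the method.

\section{An example}\label{sec:example}

Let $\wp$ be the Weierstrass function of a lattice $\Lambda$, and consider $\wp(z)=z$. With $z=x+u$ and $x\in\Lambda$, the equation reads
\[ \wp(u)=x+u. \]
This defines an analytic curve in $\P_1\times\C$, namely the graph of $x=\wp(u)-u$. Over $x=\infty$ the equation is $\wp(u)=\infty$, which has the isolated solution $u=0$. The projection of the curve to $\P_1$ is open, so there is a small solution $u$ for every large $x$, and in particular for every large period.

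To locate the solutions, put $x=\tau^{-2}$. From $\wp(u)=u^{-2}+O(u^2)$ we get $\tau=u+\frac12u^4+O(u^5)$ for one choice of sign. Inverting this series gives two solutions
\[ z=\lambda\pm\lambda^{-1/2}-\tfrac12\lambda^{-2}+O(|\lambda|^{-5/2}) \]
for each large $\lambda\in\Lambda$. These two paragraphs are the models for Sections~\ref{sec:existence} and~\ref{sec:abelian}.

\section{Existence of exponential points}\label{sec:existence}

\begin{notation}
We give $\C^n$ the maximum norm and embed it in $\P_n$ by $z\mapsto[1:z]$. Let $H=\P_n\setminus\C^n$, and write $[c]=[0:c]\in H$ for $c\in\C^n\setminus\{0\}$. For $C\subseteq H$ let $\Ch=\{c\neq0:[c]\in C\}$.

For a non-zero polynomial $Q$ on $\C^n$, let $Q^\tp$ be its homogeneous part of highest degree. The polynomial $s^{\deg Q}Q(\zeta/s)$ equals $Q^\tp(\zeta)$ at $s=0$. Hence
\begin{equation}\label{eq:top}
Q^\tp(c)\neq0\ \Longrightarrow\ Q(\zeta/s)\neq0\text{ for all $(s,\zeta)$ near $(0,c)$ with $s\neq0$.}
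\end{equation}
\end{notation}

We begin with two routine reductions.

\begin{lemma}\label{lem:reduce}
Let $G$ be semiabelian and let $V\subseteq\C^n\times G$ project dominantly to $\C^n$.
\begin{enumerate}
\item The $n$-dimensional subvarieties of $V$ that dominate $\C^n$ have Zariski dense union in $V$.
\item Let $\dim V=n$ and let $C\subseteq H$ be Zariski open and dense. Suppose that for each $c\in\Lambda\cap\Ch$ there are exponential points $(z_j,\exp z_j)$ of $V$ with $z_j/j\to c$ as $j\to\infty$. Then these points together are Zariski dense in $V$, and their projections are Zariski dense in $\C^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given a proper closed subset $Y$ of $V$, take a closed point of the generic fibre of $V\setminus Y\to\C^n$. Its closure in $V$ has dimension $n$, dominates $\C^n$, and is not contained in $Y$.

(2) The periods span $\C^n$ over $\C$. This is clear for tori and for abelian varieties, and in general $\Lambda$ contains the periods of the torus and maps onto those of the abelian quotient. So $\Lambda$ is Zariski dense in $\C^n$. Given a polynomial $Q\neq0$, we can therefore pick $c\in\Lambda\cap\Ch$ with $Q^\tp(c)\neq0$. By \eqref{eq:top}, $Q(z_j)\neq0$ for large $j$. Thus the projections are Zariski dense in $\C^n$, so the Zariski closure of the points has dimension $n$ and equals $V$.
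\end{proof}

The one analytic input is Remmert's open mapping theorem, in its local form; see \cite[Section V.6]{Loj}.

\begin{fact}\label{fact:open}
Let $f$ be a holomorphic map from a complex analytic set of pure dimension $n$ to a complex manifold of dimension $n$. If a point $w$ is isolated in its fibre, then $f$ sends every neighbourhood of $w$ onto a neighbourhood of $f(w)$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
By Lemma~\ref{lem:reduce}(1) we may assume that $\dim V=n$. The Zariski closure $\Vbar$ of $V$ in $\P_n\times A$ is compact, so it maps onto $\P_n$. Its part over $H$ has dimension at most $n-1=\dim H$. Hence its fibres over some Zariski open dense set $C_0\subseteq H$ are finite and non-empty.

The group $\C^n$ acts holomorphically on $\P_n$ by $[s:\zeta]+u=[s:\zeta+su]$. This action extends translation and fixes $H$ pointwise. Put
\[ W=\{(x,u)\in\P_n\times\C^n:(x+u,\exp u)\in\Vbar\}. \]
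The map $(x,u)\mapsto(x+u,u)$ is an automorphism of $\P_n\times\C^n$, and $\exp$ is a local biholomorphism. So $W$ is locally isomorphic to $\Vbar$, and is an analytic set of pure dimension $n$.

Let $c\in\Lambda\setminus\{0\}$ with $[c]\in C_0$. Since $[c]+u=[c]$, the fibre of $W\to\P_n$ over $[c]$ is
\[ \{u\in\C^n:([c],\exp u)\in\Vbar\}, \]
which is discrete and non-empty. By Fact~\ref{fact:open}, for some $M$ the image of $W\cap\{|u|<M\}$ is a neighbourhood of $[c]$. The periods $jc=[1/j:c]$ tend to $[c]$, so for all large integers $j$ there is $u_j$ with $|u_j|<M$ and $(jc,u_j)\in W$. Setting $z_j=jc+u_j$, we get
\[ (z_j,\exp z_j)=(jc+u_j,\exp u_j)\in V,\qquad z_j/j\to c. \]
Lemma~\ref{lem:reduce}(2) gives Zariski density.
\end{proof}

\section{Algebraic maps at infinity}\label{sec:maps}

In this section and the next, $V\subseteq\C^n\times A$ has dimension $n$, and its projection to $\C^n$ is dominant of degree $d$. We keep $\Vbar$ and $C_0$ from the last proof and put $r=d!$. We also fix $R>0$ such that $\exp$ maps the ball $\{|u|<R\}$ onto $A$.

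We write points near $[c]$ as $[\tau^r:\zeta]$, with $(\tau,\zeta)$ near $(0,c)$ in $\C\times\C^n$. For $\tau\neq0$ this is the point $\tau^{-r}\zeta$ of $\C^n$. The following is a form of Puiseux's theorem with parameters.

\begin{proposition}\label{prop:branches}
There is a Zariski open dense set $C\subseteq H$ with the following property. For each $c\in\Ch$ there are a disc $\Delta$ about $0$, a ball $B$ about $c$, and holomorphic maps $g_1,\dots,g_d:\Delta\times B\to\C^n$ such that, for $\tau\neq0$, we have $|g_k(\tau,\zeta)|<R$ and the fibre of $V$ over $\tau^{-r}\zeta$ consists of the $d$ distinct points $\exp g_k(\tau,\zeta)$.
\end{proposition}

\begin{proof}
Choose a polynomial $P\neq0$ such that $V$ is an unramified $d$-sheeted covering over $\{P\neq0\}$, and let $C=\{[c]\in C_0:P^\tp(c)\neq0\}$. Fix $c\in\Ch$. By \eqref{eq:top}, we can pull the covering back along $(s,\zeta)\mapsto\zeta/s$ to the product of a small punctured disc and a small ball $B$ about $c$. This product has fundamental group $\Z$, and a permutation of $d$ sheets has order dividing $r$. So the substitution $s=\tau^r$ makes the covering trivial. We obtain holomorphic maps
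\[ \alpha_1,\dots,\alpha_d:(\Delta\setminus\{0\})\times B\to A \]
whose values at $(\tau,\zeta)$ are the $d$ points of the fibre over $\tau^{-r}\zeta$.

The fibre of $\Vbar$ over $[c]$ is finite, so it has an open neighbourhood $N\subseteq A$ carrying a holomorphic right inverse $\Log$ of $\exp$ with $|\Log|<R$. The projection of the compact set $\Vbar\setminus(\P_n\times N)$ to $\P_n$ is closed and misses $[c]$. After shrinking $\Delta$ and $B$, all the $\alpha_k$ therefore take values in $N$. The maps $g_k=\Log\circ\,\alpha_k$ are bounded, so they extend across $\tau=0$ by Riemann's extension theorem.
\end{proof}

\section{Parametrisation in the abelian case}\label{sec:abelian}

A \emph{solution map} is a holomorphic map $S$ from an open subset of $\C^n$ to $\C^n$ such that
\[ \bigl(S(x),\exp(S(x)-x)\bigr)\in V\quad\text{for all }x. \]
If $S$ is a solution map and $\mu\in\Lambda$, then so is $S(\,\cdot+\mu)$. A \emph{sector} at $[c]\in H$, where $c$ is scaled so that some coordinate $c_\ell$ equals $1$, is a set
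\[ \{x\in\C^n:|x_\ell|>1/\varepsilon,\ |x/x_\ell-c|<\varepsilon,\ \theta<\arg x_\ell<\eta\},\qquad 0<\eta-\theta\leq2\pi. \]
Sectors are connected, and we call one \emph{small} if $\varepsilon$ is small. On each sector we fix a branch of $\log x_\ell$ with imaginary part in $[-2\pi,2\pi]$, and use it to define $x_\ell^{-1/r}$.

The five assertions below correspond, in order, to those of \cite[Theorem 4.1]{AKM}. The power series in (4) is an addition.

\begin{theorem}\label{thm:param}
There is an open set $\Omega^*\subseteq\P_n$, with $C=\Omega^*\cap H$ Zariski open and dense in $H$, for which the following holds. Put $\Omega=\Omega^*\cap\C^n$, and let $\Omega'$ be the set of $z\in\Omega$ at distance at least $R$ from its boundary in $\C^n$. Let $\Sh$ be the sheaf of solution maps on open subsets of $\Omega$ that satisfy $|S(x)-x|<R$.
\begin{enumerate}
\item The image $\Sh(\Omega)$ contains $\Omega'$.
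\item Every $z\in\Sh(\Omega\cap\Lambda)$ gives an exponential point $(z,\exp z)$ of $V$. Every exponential point with $z\in\Omega'$ arises in this way.
\item Up to translation $\Sh$ has $d$ branches, and the correspondence in (2) is locally $d$-to-$1$. Precisely, $\Omega$ is covered by balls $U$, each with solution maps $S_1,\dots,S_d$ that restrict to sections of $\Sh$ over $U$, such that:
\begin{itemize}
\item each germ of $\Sh$ at a point of $U$ is $S_k(\,\cdot+\mu)$ for exactly one pair $(k,\mu)$ with $\mu\in\Lambda$;
\item each exponential point with $z\in U\cup\Sh(U)$ has $z=S_k(\lambda)$ for exactly one pair $(k,\lambda)$ with $\lambda\in\Lambda$.
\end{itemize}
\item Let $[c]\in C$. Every small sector at $[c]$ carries $d$ sections of $\Sh$ that agree locally with the branches in (3). For every section $S$ over a sector at $[c]$ there is $\gamma\in\C^n$ such that
\[ S(x)=x+\gamma+o(1)\quad\text{as }x\to[c]. \]
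Indeed, near $[c]$ the map $S(x)-x$ is a convergent power series in $x_\ell^{-1/r}$ and $x/x_\ell-c$.
\item The set $\Sh(\Omega\cap\Lambda)$ is Zariski dense in $\C^n$, and the exponential points are Zariski dense in $V$.
\end{enumerate}
\end{theorem}

\paragraph{Proof outline.}
In Step~1 we invert $z\mapsto z-\Log\alpha(z)$ at a point at infinity, using the coordinates $(\tau,\zeta)$. In Step~2 we fix $\tau\neq0$, which turns this local inverse into an inverse on a large ball in $\C^n$. In Step~3 we read off the five assertions. No patching is needed, because $\Sh$ is defined by pointwise conditions.

\paragraph{Step 1: Inversion at infinity.}
Take $C$ from Proposition~\ref{prop:branches} and fix $c\in\Ch$. We may assume that $\overline B\subseteq\Ch$. Define
\begin{equation}\label{eq:Phi}
\Phi_k(\tau,\zeta)=\bigl(\tau,\ \zeta-\tau^rg_k(\tau,\zeta)\bigr).
\end{equation}
This map preserves $\tau$ and is the identity on $\tau=0$, so its Jacobian determinant at $(0,c)$ is $1$. By the inverse function theorem, after shrinking $\Delta$ and $B$, each $\Phi_k$ maps $\Delta\times B$ biholomorphically onto a neighbourhood of $(0,c)$. Put $h_k=g_k\circ\Phi_k^{-1}$.

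Choose $\Delta'\times B'$ centred at $(0,c)$ and contained in all $d$ images. Take $B'$ of smaller radius than $B$, and $\Delta'$ so small that $R|\tau|^r$ is less than the difference of the two radii for $\tau\in\Delta'$. The set
\[ \{[\tau^r:\xi]:(\tau,\xi)\in\Delta'\times B'\} \]
is an open neighbourhood of $[c]$ in $\P_n$, and it meets $H$ inside $C$. Let $\Omega^*$ be the union of these sets over all $c\in\Ch$. Then $\Omega^*\cap H=C$, and $\Omega$ is the union of the balls $\tau^{-r}B'$ for $c\in\Ch$ and $\tau\in\Delta'\setminus\{0\}$.

\paragraph{Step 2: Returning to affine space.}
Fix such $c$ and $\tau$. Let $U=\tau^{-r}B'$ and $\Uh=\tau^{-r}B$, and put
\[ F_k(z)=z-g_k(\tau,\tau^rz)\qquad(z\in\Uh), \]
so that $\Phi_k(\tau,\tau^rz)=(\tau,\tau^rF_k(z))$. Proposition~\ref{prop:branches} and Step~1 now say the following.
\begin{itemize}
\item[(a)] The fibre of $V$ over $z\in\Uh$ consists of the $d$ distinct points $\exp(z-F_k(z))$.
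\item[(b)] $F_k$ maps $\Uh$ biholomorphically onto an open set containing $U$.
\item[(c)] $|F_k(z)-z|<R$ for all $z\in\Uh$.
\item[(d)] If $x\in U$ and $|z-x|<R$, then $z\in\Uh$.
\end{itemize}
The inverse of $F_k$ is
\begin{equation}\label{eq:S}
S_k(x)=x+h_k(\tau,\tau^rx).
\end{equation}
By (a) and (c), it is a solution map and gives a section of $\Sh$ over $\Omega\cap F_k(\Uh)$. By (a) again, for $z\in\Uh$ and any $x\in\C^n$,
\begin{equation}\label{eq:key}
(z,\exp(z-x))\in V\iff F_k(z)=x+\mu\text{ for some $k$ and some $\mu\in\Lambda$,}
\end{equation}
and the pair $(k,\mu)$ is then unique.

\paragraph{Step 3: The five assertions.}
\begin{enumerate}
\item Let $z\in\Omega'$, and choose a ball $U$ containing it. By (c), each $x=F_k(z)$ lies in $\Omega$, and $z=S_k(x)$.

\item The first claim follows from the definition of a solution map. For the second, \eqref{eq:key} with $x=0$ shows that one of the points $F_k(z)$ used in (1) is a period.

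\item By (d) we have $U\cup\Sh(U)\subseteq\Uh$, so the second claim is \eqref{eq:key} with $x=0$. For the first, let $S$ be a section over a connected open subset of $U$. By \eqref{eq:key}, at each $x$ exactly one of the $d$ continuous maps $F_k(S(x))-x$ takes a value $\mu$ in $\Lambda$. As $\Lambda$ is closed and discrete, $k$ and $\mu$ are constant. Thus $S(x)=S_k(x+\mu)$ for a unique pair $(k,\mu)$.

\item On a small sector at $[c]$, let $\tau=x_\ell^{-1/r}$ vary with $x$. Then $(\tau,\tau^rx)=(\tau,x/x_\ell)$ lies in $\Delta'\times B'$, so \eqref{eq:S} defines $d$ sections of $\Sh$ over the sector. At any given point, the $k$th has the same value as the map $S_k$ with $\tau$ frozen. It therefore has the same germ, by (3) and the uniqueness in \eqref{eq:key}.

Now let $S$ be any section over a sector, which we may take to be small. The connectedness argument in (3) applies equally when $\tau$ varies continuously with $x$. It gives constant $k$ and $\mu$ such that
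\[ S(x)=x+\mu+h_k(\tau,\ x/x_\ell+\tau^r\mu). \]
Since $h_k$ is holomorphic at $(0,c)$, this is the required expansion, with $\gamma=\mu+h_k(0,c)$.

\item Let $c\in\Lambda\cap\Ch$. For large $j$, the period $jc$ lies in the ball $U$ given by $\tau=j^{-1/r}$. The point $z_j=S_1(jc)$ belongs to $\Sh(\Omega\cap\Lambda)$, and $z_j/j\to c$ by (c). Now apply Lemma~\ref{lem:reduce}(2).
\end{enumerate}
This proves Theorem~\ref{thm:param}.\qed

\medskip
Fact~\ref{fact:open} was not used here. Together with Lemma~\ref{lem:reduce}(1), assertion (5) is therefore a second proof of Theorem~\ref{thm:abelian}.

\section{The case of tori and semiabelian varieties}\label{sec:semi}

Let $G$ be a semiabelian variety of dimension $n$, and let $p:G\to A$ be its abelian quotient, with kernel $\gm^q$. Algebraic tori are the case $A=0$. Let $V\subseteq\C^n\times G$ have dimension $n$ and dominant projection of degree $d$, and put $r=d!$.

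\begin{theorem}\label{thm:param-semi}
For some $R>0$, Theorem~\ref{thm:param} holds for $V$ with the following changes. The sheaf $\Sh$ is defined by $|S(x)-x|<R\log|x|$. The set $\Omega'$ consists of the $z\in\Omega$ at distance at least $R\log|z|$ from the boundary. The expansions in (4) are replaced by
\[ S(x)=x+\kappa\log x_\ell+\gamma+o(1)\qquad\text{for some }\kappa,\gamma\in\C^n. \]
\end{theorem}

For tori this contains \cite[Theorem 5.1]{AKM}. Theorem~\ref{thm:semi} follows from assertion (5) and Lemma~\ref{lem:reduce}(1). The only new feature in the proof is a logarithmic term in the branches of $V$.

\begin{proposition}\label{prop:branches-semi}
There are a Zariski open dense set $C\subseteq H$ and $R>0$ with the following property. For each $c\in\Ch$ there are $\Delta$ and $B$ as before, bounded holomorphic maps $g_k:\Delta\times B\to\C^n$, and vectors $m_k\in(2\pi i)^{-1}\Lambda$ with $|m_k|<R$, such that for $\tau\neq0$ the fibre of $V$ over $\tau^{-r}\zeta$ consists of the $d$ distinct points
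\[ \exp\bigl(m_k\log\tau+g_k(\tau,\zeta)\bigr),\qquad k=1,\dots,d. \]
\end{proposition}

\begin{proof}
Let $\Vbar$ now be the Zariski closure of the image of $V$ in $\P_n\times A$. It is irreducible of dimension $n$ and maps onto $\P_n$, so we can define $C_0$, $P$ and $C$ as before. The first paragraph of the proof of Proposition~\ref{prop:branches} gives branches $\alpha_k:(\Delta\setminus\{0\})\times B\to G$. Its second paragraph, applied to $\beta_k=p\circ\alpha_k$, shows that $\beta_k$ extends holomorphically to $\Delta\times B$.

The principal $\gm^q$-bundle $p$ is locally trivial in the Zariski topology \cite[Chapter VII]{Ser}, so it has a regular section $\sigma$ near $\beta_k(0,c)$. After shrinking $\Delta$ and $B$, we can write
\[ \alpha_k=(f_1,\dots,f_q)\cdot(\sigma\circ\beta_k), \]
where the $f_i$ are holomorphic and non-vanishing for $\tau\neq0$.

Each $f=f_i$ is the pull-back of a rational function on $V$, and such a function is algebraic over $\C(z_1,\dots,z_n)$. Hence $a_0f^\nu+\dots+a_\nu=0$ for some polynomials $a_j(\tau,\zeta)$ with $a_0\neq0$. Then $a_0f$ satisfies a monic equation with bounded coefficients, so it is bounded and extends across $\tau=0$. Thus $f$ is meromorphic on $\Delta\times B$, with divisor supported on $\{0\}\times B$. It is therefore an integer power of $\tau$ times a holomorphic unit.

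Let $m_k$ be the vector of these $q$ exponents, viewed in $\operatorname{Lie}\gm^q\subseteq\C^n$. Then $\exp(-m_k\log\tau)\cdot\alpha_k$ extends to a holomorphic map $\Delta\times B\to G$. Since $\Delta\times B$ is simply connected, this map lifts through $\exp$ to a holomorphic map $g_k$. A further shrinking makes $g_k$ bounded.

It remains to bound $m_k$ independently of $c$. The $\alpha_k$ are determined by $V$ up to order, and $2\pi i\,m_k$ is the increment of a logarithm of $\alpha_k$ as $\tau$ circles the origin. The data found at $c$ also serve at every point of $B$. So the set $\{m_1,\dots,m_d\}$ is a locally constant function of $c$. It is constant because $\Ch$ is connected, and any $R>\max_k|m_k|$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:param-semi}]
Define $\Phi_k$ by \eqref{eq:Phi}, and $h_k$, $\Delta'$, $B'$ as in Step~1. In Step~2, fix along with $\tau$ any value of $\log\tau$ with imaginary part in $[-2\pi,2\pi]$, and put
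\[ F_k(z)=z-m_k\log\tau-g_k(\tau,\tau^rz). \]
Property (a) is Proposition~\ref{prop:branches-semi}. For fixed $\tau$ the new term is a constant, so $F_k$ is still biholomorphic onto its image, with inverse
\begin{equation}\label{eq:S-semi}
S_k(x)=x+m_k\log\tau+h_k(\tau,\ \tau^rx+m_k\tau^r\log\tau).
\end{equation}
Since $\tau^r\log\tau\to0$, property (b) holds once we halve the radius of $B'$ and shrink $\Delta'$.

Put $L=\log(1/|\tau|)$ and recall that $0\notin\overline B$. As $\tau\to0$ we have, uniformly for $z\in\Uh$,
\[ |F_k(z)-z|\leq|m_k|L+O(1),\qquad \log|z|=rL+O(1),\qquad \log|F_k(z)|=rL+O(1). \]
Moreover $|m_k|<R$ and $|\tau|^rL\to0$. Shrinking $\Delta'$ again therefore gives:
\begin{itemize}
\item[(c$'$)] $|F_k(z)-z|<R\min(\log|z|,\log|F_k(z)|)$ for all $z\in\Uh$;
\item[(d$'$)] if $x\in U$ and $|z-x|<R\log|x|$, then $z\in\Uh$.
\end{itemize}
Define $\Omega^*$ from these smaller $\Delta'$ and $B'$. Step~3 now applies as written, with (c$'$), (d$'$) and \eqref{eq:S-semi} in place of (c), (d) and \eqref{eq:S}. In (4) we take $\log\tau=-r^{-1}\log x_\ell$. Evaluating \eqref{eq:S-semi} at $x+\mu$ then gives the stated expansion, with $\kappa=-m_k/r$ and $\gamma=\mu+h_k(0,c)$.
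\end{proof}

\section{Final remarks}\label{sec:final}

The proof of Theorem~\ref{thm:semi} depends on the logarithm of a branch of $V$ being negligible beside $z$. This can fail for commutative groups with an additive factor, and so can the theorem. The exponential map of $\mathbb G_{\mathrm a}$ is the identity, and its graph misses the line $w=z+1$.

Dominance is what provides an isolated solution at infinity. If $V\subseteq\C^n\times A$ has dimension $n$ but does not dominate $\C^n$, then the set $W$ of Section~\ref{sec:existence} is still analytic, but no fibre of $W$ over $H$ has an isolated point. Fact~\ref{fact:open} then gives nothing at infinity, so further cases of the conjecture would need a different compactification or a different idea.

\end{document}
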